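\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ratcurves}{RatCurves}

\begin{document}

\title[The splitting criterion for uniform vector bundles]{A short proof of the splitting criterion for uniform vector bundles on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the criterion of Mu\~noz, Occhetta and Sol\'a Conde for the splitting of uniform vector bundles on Fano manifolds of Picard number one. An induction by hyperplane sections and the Riemann--Roch formula take the place of the theory of rationally connected varieties.
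\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A vector bundle on $\P^1$ is a direct sum of line bundles, whose degrees form its {\it splitting type}. On a variety covered by a family of rational curves, a bundle with the same splitting type on all the curves is called {\it uniform}, and one expects it to split when its rank is small. Van de Ven and Sato proved this on $\P^n$ for ranks smaller than $n$ (see \cite{V}, \cite{S} and \cite[Thm.~3.2.3]{OSS}).

Mu\~noz, Occhetta and Sol\'a Conde extended the result to Fano manifolds $X$ of Picard number one with an unsplit covering family of rational curves $\cM$. In their criterion \cite[Thm.~3.1]{MOS1}, stated below as Theorem \ref{thm:criterion}, the admissible ranks depend on the dimension and the Betti numbers of the subfamilies $\cM_x$ of curves through a point. Sharper bounds were later found for rational homogeneous spaces (see \cite{P} and \cite{FLL}).

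The proof in \cite{MOS1} has two parts. The first is the classical {\it standard construction}, which reduces the problem to bundles of constant splitting type $(a,\dots,a)$. The second, and deeper, is the splitting of these bundles, which is quoted from Andreatta and Wi\'sniewski \cite[Prop.~1.2]{AW}. To prove it one lifts the curves to the projectivized bundle and forms the rationally connected quotient with respect to the lifted family. One then shows that a general fiber is finite and unramified over $X$, and uses the simple connectedness of $X$ to obtain a section. Variants of this method appear in \cite[Prop.~2.4]{MOS2} and \cite{MOS3}.

Another known approach is to trivialize the bundle on a space of chains of curves starting at a fixed point. It requires information on the end-point map of these chains. Pan proves that this map is surjective with irreducible fibers when $X$ is homogeneous \cite[Section~3]{P}, and Ermakova assumes that it is dominant with connected fibers \cite[Thm.~7]{Er}. In \cite[Lemma~4.12]{HC} surjectivity is assumed, and the argument passes through a finite \'etale cover. There is also a criterion of Biswas and dos Santos \cite{BdS}, whose hypothesis involves all the rational curves of $X$.

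In this paper we prove the full criterion without rationally connected quotients, fundamental groups, or any prior result on chains of rational curves. We keep the standard construction (Section \ref{sec:criterion}), and the simplification lies in the second part (Section \ref{sec:constant}). The main idea is to let the chains start anywhere in $X$, so that their end points trivially fill $X$, and then to cut down the set of starting points. After a cut by one hyperplane the end points still fill a divisor. This divisor meets every curve, so one more link recovers all of $X$. In this way the endomorphism bundle of a bundle of constant splitting type becomes trivial on some variety mapping onto $X$ (Lemma \ref{lem:cover}). Nothing needs to be known about the fibers of this map: Kodaira vanishing and Riemann--Roch directly provide an endomorphism with distinct eigenvalues, which splits the bundle (Proposition \ref{prop:constant}).

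\section{Conventions and definitions}\label{sec:conventions}

We work over $\C$. Varieties are irreducible, and fibers and fiber products carry their reduced structure. For a vector bundle $E$ we write $\P(E)$ for the bundle of one-dimensional quotients of its fibers, and $\Gr(k,E)$ for the bundle of $k$-dimensional vector subspaces.

Throughout the paper $X$ is a Fano manifold of dimension $n$ and Picard number one. Thus a line bundle of positive degree on some curve is ample, and a subvariety of dimension at least $n-1$ meets every curve of $X$.

A {\it family of rational curves} is an irreducible component $\cM$ of $\ratcurves^n(X)$ (see \cite[II.2]{K}). It comes with a universal family
$$
\xymatrix{\cU\ar[r]^{p_1}\ar[d]_{p_2}&X\\ \cM&}
$$
in which $p_2$ is a $\P^1$-bundle, locally trivial in the \'etale topology, and $p_1$ restricts on each fiber of $p_2$ to the normalization of a rational curve. Each curve of $X$ arises from at most finitely many points of $\cM$. We always assume that $\cM$ is {\it unsplit}, that is, proper, and {\it covering}, that is, $p_1$ is surjective. Then $\cM$ and $\cU$ are projective varieties. For $x\in X$ we set
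$$
\cU_x:=p_1^{-1}(x),\qquad \cM_x:=p_2(\cU_x).
$$
A vector bundle $E$ on $X$ is {\it uniform of splitting type} $(a_1,\dots,a_r)$ if $p_1^*E$ restricts to $\bigoplus_i\cO(a_i)$ on every fiber of $p_2$.

Besides Grauert's base change theorem and the Hirzebruch--Riemann--Roch formula, we will use the following textbook results.
\begin{itemize}
\item (Kodaira vanishing) If $L$ is a divisor on a projective manifold $Y$ and $L-K_Y$ is ample, then $H^i(Y,L)=0$ for $i>0$. In particular $\chi(X,\cO_X)=1$.
\item (Zariski's Main Theorem) A bijective morphism from a variety to a normal variety is an isomorphism.
\item (Hodge Index Theorem) On a smooth projective surface, if a divisor $H$ and a curve $C$ satisfy $H^2>0$ and $H\cdot C=0$, then $C^2<0$.
\end{itemize}

\section{The splitting criterion}\label{sec:criterion}

In this section we state the criterion and reduce it to the case of constant splitting type. The reduction follows the lines of \cite[Thm.~3.2.3]{OSS} and \cite[Section~3]{MOS1}.

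\begin{thm}\label{thm:criterion}
Let $X$ be a Fano manifold of Picard number one, $\cM$ an unsplit covering family of rational curves on $X$, and $r$ a positive integer. Suppose that for every $x\in X$
$$
\dim\cM_x\geq r\quad\mbox{and}\quad \dim H^{2s}(\cM_x,\C)=1\ \mbox{ for }\ 1\leq s\leq\lfloor r/2\rfloor.
$$
Then every vector bundle $E$ of rank $r$ on $X$ which is uniform with respect to $\cM$ is a direct sum of line bundles.
\end{thm}

\begin{proof}
The hypotheses for $r$ imply those for smaller ranks, so we may use induction on $r$. Write the splitting type of $E$ as
$$
a=a_1=\dots=a_k>a_{k+1}\geq\dots\geq a_r.
$$
The case $k=r$ is Proposition \ref{prop:constant} below, hence we assume that $k<r$.

The subbundles $\cO(a)^{\oplus k}$ on the fibers of $p_2$ form a subbundle $S\subset p_1^*E$. Indeed, \'etale locally on $\cM$ we may choose a relative $\cO(1)$, and by base change the evaluation map
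$$
p_2^*{p_2}_*\big(p_1^*E\otimes\cO(-a)\big)\otimes\cO(a)\longrightarrow p_1^*E
$$
is the inclusion of a subbundle with the required fibers. These local subbundles do not depend on the choice, so they glue. Let $\gamma:\cU\to\Gr(k,E)$ be the morphism over $X$ defined by $S$.

By Lemma \ref{lem:fibers} below, $\cU_x$ has the same dimension as $\cM_x$, and the same cohomology in degrees at least two. Every component of $\cU_x$ has dimension at least that of a general fiber of $p_1$, hence at least $r$. Then Lemma \ref{lem:chern} shows that $\gamma$ is constant on each $\cU_x$. The projection $\gamma(\cU)\to X$ is therefore bijective, hence an isomorphism, and its inverse defines a subbundle $E'\subset E$ with $p_1^*E'=S$.

The bundles $E'$ and $E/E'$ are uniform, of types $(a,\dots,a)$ and $(a_{k+1},\dots,a_r)$. Both are direct sums of line bundles, the first by Proposition \ref{prop:constant} and the second by induction. If $L$ and $N$ are line bundle summands of $E'$ and $E/E'$ respectively, then $L\otimes N^\vee$ has positive degree on the curves of $\cM$, so it is ample. As $X$ is Fano, Kodaira vanishing gives $\Ext^1(N,L)=0$. Hence $E\cong E'\oplus E/E'$.
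\end{proof}

The first lemma we have used is a form of \cite[Lemma~3.4]{MOS1}. The argument with Chern polynomials goes back to Tango \cite{T}.

\begin{lem}\label{lem:chern}
Let $0<k<r$, and let $Y$ be a reduced projective scheme whose components have dimension at least $r$. If $\dim H^{2s}(Y,\C)=1$ for $1\leq s\leq\lfloor r/2\rfloor$, then every morphism $Y\to\Gr(k,\C^r)$ is constant.
\end{lem}

\begin{proof}
Let $h\in H^2(Y,\C)$ be an ample class. The classes $1,h,\dots,h^r$ are nonzero on every component of $Y$. Since $\dim H^2(Y,\C)=1$, it follows that $Y$ is connected.

Let $S$ and $Q$ be the pull-backs of the universal subbundle and quotient bundle, so that $c(S)c(Q)=1$. One of them has rank at most $\lfloor r/2\rfloor$, so its total Chern class is a polynomial in $h$. As $h$ is nilpotent, the same is true of the inverse class. Thus $c(S)=P(h)$ and $c(Q)=R(h)$, with $P,R\in\C[t]$ of degrees at most $k$ and $r-k$. The polynomial $PR-1$ has degree at most $r$ and vanishes at $h$, hence it is zero. Therefore $P$ is constant and $c_1(S)=0$. Since $\det S^\vee$ is the pull-back of an ample line bundle, the morphism contracts every curve of $Y$, and so it is constant.
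\end{proof}

The second lemma justifies the passage from $\cM_x$ to $\cU_x$, which is implicit in \cite{MOS1}. It is immediate for families of smooth curves, such as lines. In general it is an instance of Mori's bend and break argument (cf. \cite[II.5]{K} and \cite[Thm.~3.3]{Ke}).

\begin{lem}\label{lem:fibers}
For every $x\in X$, the map $\nu:\cU_x\to\cM_x$ induced by $p_2$ is finite, and injective outside a finite set. In particular $\dim\cU_x=\dim\cM_x$, and $H^i(\cU_x,\C)\cong H^i(\cM_x,\C)$ for $i\geq 2$.
\end{lem}

\begin{proof}
The map is finite because $p_1$ contracts no fiber of $p_2$. If it is not injective outside a finite set, then $\cU_x\times_\cM\cU_x$ contains an irreducible curve not lying in the diagonal. Let $B$ be its normalization. The ruled surface $B\times_\cM\cU$ has two distinct sections $C_1$, $C_2$ mapping to $x$, and its image in $X$ is a surface since $B\to\cM$ is nonconstant. The pull-back $H$ of an ample divisor of $X$ then satisfies $H^2>0$ and $H\cdot C_1=H\cdot C_2=0$. Now $C_1-C_2$ is numerically a multiple of a fiber, on which $H$ is positive, so $C_1\equiv C_2$. This gives $C_1^2=C_1\cdot C_2\geq 0$, contradicting the Hodge Index Theorem.

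The assertion on cohomology follows because $\nu$ is finite and the inclusion of sheaves $\C\to\nu_*\C$ has cokernel of finite support.
\end{proof}

\section{Vector bundles of constant splitting type}\label{sec:constant}

In this section we complete the proof by giving a direct argument for the splitting statement of \cite[Prop.~1.2]{AW}. We make no use of Section \ref{sec:criterion}, and no assumption on the rank or on $\cM_x$. Counting the sections of a nef bundle by vanishing theorems and Riemann--Roch, as we do below, is a familiar device (cf. \cite{PSW}).

\begin{prop}\label{prop:constant}
Every uniform vector bundle $V$ on $X$ of splitting type $(a,\dots,a)$ is a direct sum of line bundles.
\end{prop}

\begin{proof}
Set $W:=V^\vee\otimes V$ and let $w$ be its rank. This bundle has trivial determinant and splitting type $(0,\dots,0)$. By Lemma \ref{lem:cover} below, there is a surjective morphism $q:Z\to X$ from a projective variety such that $q^*W$ is trivial. We draw three consequences.
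\begin{enumerate}
\item {\it $H^i(X,W)=0$ for $i>0$.} The tautological divisor $\xi$ of $\pi:\P(W)\to X$ is nef, because its pull-back to $\P(q^*W)\cong Z\times\P^{w-1}$ is nef. Since $\varepsilon\xi-\pi^*K_X$ is ample for small $\varepsilon>0$, the divisor
$$
\xi-K_{\P(W)}=(w+1)\xi-\pi^*K_X
$$
is ample, too. Kodaira vanishing gives $H^i(X,W)=H^i(\P(W),\xi)=0$.

\item {\it $\chi(X,W)=w$.} Every subvariety of $X$ is the image of a subvariety of $Z$ of the same dimension. By the projection formula, $\ch_i(W)$ is then numerically trivial for $i>0$, and Riemann--Roch gives $\chi(X,W)=w\,\chi(X,\cO_X)=w$.

\item {\it A nonzero section of $W$ vanishes nowhere.} In fact its pull-back to $Z$ is a nonzero constant section of a trivial bundle.
\end{enumerate}

Fix $x\in X$. The evaluation map $H^0(X,W)\to\End(V_x)$ is injective by (3), and both spaces have dimension $w$ by (1) and (2), so it is bijective. Hence $V$ has an endomorphism whose eigenvalues at $x$ are distinct. The coefficients of its characteristic polynomial are regular functions on $X$, hence constant, and its eigenspaces decompose $V$ as a direct sum of line bundles.
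\end{proof}

\begin{lem}\label{lem:cover}
Let $W$ be a uniform vector bundle on $X$ of splitting type $(0,\dots,0)$. Then there exist a projective variety $Z$ and a surjective morphism $q:Z\to X$ such that $q^*W$ is trivial.
\end{lem}

\begin{proof}
By base change, $p_1^*W\cong p_2^*F$ for some vector bundle $F$ on $\cM$. Consider the triples $(Z,f,q)$ formed by a projective variety $Z$ and two morphisms $f,q:Z\to X$ such that
$$
q\mbox{ is surjective}\quad\mbox{and}\quad f^*W\cong q^*W.
$$
One such triple is $(X,{\rm id},{\rm id})$. Choose one with $\dim f(Z)$ minimal. It suffices to show that $f(Z)$ is a point, so assume the contrary.

Take a point $z$ on a fiber of $q$ of dimension $\dim Z-n$, and a hyperplane section $A$ of $X$ containing $f(z)$ but not $f(Z)$. Let $D$ be an irreducible component of $f^{-1}(A)$ through $z$. Then $\dim D=\dim Z-1$, and the fiber of $q|_D$ through $z$ has dimension at most $\dim Z-n$. Therefore $\dim q(D)\geq n-1$, and $q(D)$ meets every curve of $X$.

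Now set
$$
Z':=\big\{(d,u,v)\in D\times\cU\times\cU\ \big|\ q(d)=p_1(u),\ p_2(u)=p_2(v)\big\}.
$$
Denote its three projections by $d$, $u$ and $v$, and define $f':=f\circ d$ and $q':=p_1\circ v$. Every point of $X$ lies on a curve of $\cM$, and that curve meets $q(D)$, so $q'$ is surjective. Moreover
$$
f'^*W\cong d^*q^*W=u^*p_1^*W\cong u^*p_2^*F=v^*p_2^*F\cong q'^*W.
$$
Restricting to an irreducible component of $Z'$ on which $q'$ is surjective, we obtain a new triple. But $f'(Z')\subset f(Z)\cap A$ has dimension smaller than $\dim f(Z)$, a contradiction.
\end{proof}

\begin{rem}\label{rem:chains}
{\rm The fact that a divisor meets every curve also underlies the classical theorem that $X$ is chain-connected by the curves of $\cM$ (see \cite[IV.4.14]{K}). We have not used that theorem, and the proof above recovers it: replace the condition $f^*W\cong q^*W$ by the condition that $f(z)$ and $q(z)$ are joined by a chain of curves of $\cM$ for every $z\in Z$.}
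\end{rem}

\end{document}
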